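\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newenvironment{Proof}{\begin{trivlist}\item[]{\bf Proof. }}{\hspace*{\fill}$\rule{.4\baselineskip}{.4\baselineskip}$\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\up}{u_\mathrm{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\avg}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\leq}{\leqslant}
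\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\Large\bf Striped Phases with Slowly Decaying Impurities}\\[0.15in]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
We consider stationary stripes in the one-dimensional Swift-Hohenberg equation with a weak impurity. We show that every Eckhaus-stable wavenumber persists as soon as the impurity tends to zero at infinity, at no particular rate, and we give an optimal bound on the resulting strain. For impurities that decay like $|x|^{-\gamma_*}$ we also determine when finer asymptotics hold: wavenumber jumps obey a linear law for $\gamma_*>1$, phase jumps exist for $\gamma_*>2$, and both are differentiable in the parameters for $\gamma_*>3$. All three thresholds are sharp. The previous result, due to Jaramillo, Scheel, and Wu, requires $\gamma_*>6$.
\end{abstract}

{\small{\bf Running head:} Slowly decaying impurities}

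\section{Introduction}

We ask how well an impurity must be localized for a striped pattern to retain a wavenumber and a phase far away from it. Our model is the Swift-Hohenberg equation
\begin{equation}\label{e:sh}
u_t=-(1+\partial_x^2)^2u+\mu u-u^3+\eps g(x,u),\qquad x\in\R.
\end{equation}
For $\eps=0$ and small $\mu>0$ there are stationary stripes $\up(kx-\varphi;k)$, with arbitrary phase $\varphi$ and with wavenumber $k$ in a band. Jaramillo, Scheel, and Wu \cite{JSW} proved that an impurity which decays like $|x|^{-\gamma_*}$, $\gamma_*>6$, deforms these stripes into a two-parameter family of patterns that converge to stripes at $\pm\infty$. They showed that the jumps in wavenumber and phase across the impurity are $C^1$ functions of the parameters, and computed them to first order in $\eps$.

There are two reasons to look at weaker localization. First, the exponent $6$ comes from the method, which loses weight when the linearization is inverted and again when it is differentiated in the wavenumber. The formulas for the jumps already make sense for $\gamma_*>1$ and $\gamma_*>2$. Second, the problem changes character at $\gamma_*=1$. A non-integrable tail can resonate with the stripes and drag the wavenumber back and forth indefinitely, however small $\eps$ is. It is then not evident that any pattern with a given far-field wavenumber exists. We show that such patterns always exist, and we find the exact range of each conclusion of \cite{JSW}.

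In two and three dimensions, localized impurities pin stripes; see \cite{JS} for the Ginzburg-Landau equation and \cite{SW} for dipole asymptotics in the Swift-Hohenberg equation. In one dimension, related work describes how boundaries and parameter steps restrict the wavenumber \cite{DEFS,MS,SWe}. We are not aware of an improvement of the exponent in \cite{JSW}. With $x$ read as time, our problem is also related to the construction of asymptotically quasi-periodic orbits under perturbations that decay in time \cite{CL,FW,Sc}. Those constructions use integrability of the perturbation, as does our Theorem \ref{t:2}.

Technically, we follow a suggestion in \cite[\S5]{JSW} and regard the stripes as a normally hyperbolic cylinder for the dynamics in $x$. We reduce to this cylinder in a way that retains both the decay of $g$ and the Hamiltonian structure. For non-integrable tails we then minimize a reduced action. The tools for this step come from Aubry-Mather and weak KAM theory \cite{AL,Z}, in particular from the use of one-sided minimizers in non-autonomous problems \cite{EKMS}. The main estimate compares a minimizer with a pattern that has one stripe more or less on an interval of length $L$. It controls the local wavenumber by the impurity on that interval alone, so that the tail never has to be summed.

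\paragraph{Notation.} We write $\jx=(1+x^2)^{1/2}$, $\T=\R/2\pi\Z$, and $\avg{f}$ for the mean of a $2\pi$-periodic function of $\xi$. The functions $\chi_\pm$ form a smooth partition of unity with $\chi_+=0$ on $(-\infty,-1]$ and $\chi_-(x)=\chi_+(-x)$. The $C^{i,1}$ norm controls derivatives up to order $i$ and the Lipschitz constant of the $i$-th derivative. Constants $C$, $c$, and those in $\rmO(\cdot)$ do not depend on $x$, on $\eps$, or on the solution considered.

\paragraph{Outline.} Section \ref{s:2} states the results. Section \ref{s:3} carries out the reduction, and Section \ref{s:4} uses it to prove the three theorems. Section \ref{s:5} is a discussion. The invariant manifold is constructed in the appendix.

\section{Main Results}\label{s:2}

Our assumptions on the stripes are those of \cite{JSW}, stated for an open interval $\mathcal K\subset(0,\infty)$ of wavenumbers.

\begin{Hypothesis}[Existence of stripes]\label{h:1}
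There is a smooth family $\up(\xi;k)$, $k\in\mathcal K$, of even solutions to
\[
-(1+k^2\partial_\xi^2)^2u+\mu u-u^3=0
\]
with minimal period $2\pi$.
\end{Hypothesis}

\begin{Hypothesis}[Nondegeneracy of stripes]\label{h:2}
For each $k\in\mathcal K$, the Bloch operator
\[
L_\mathrm{B}(\sigma)=-\big(1+(k\partial_\xi+\rmi\sigma)^2\big)^2+\mu-3\up^2,\qquad \sigma\in[0,k),
\]
on $L^2(\T)$ has a kernel only at $\sigma=0$. This kernel is spanned by $\partial_\xi\up$, and the zero eigenvalue continues as $\lambda_2(k)\sigma^2+\rmO(\sigma^3)$ with $\lambda_2(k)\neq0$.
\end{Hypothesis}

For small $\mu$ these hypotheses hold in the Eckhaus-stable band \cite{Mi}. If they hold at one wavenumber, they hold nearby; see Remark \ref{r:open}. We fix a compact interval $K\subset\mathcal K$, write $K_t$ for its closed $t$-neighborhood, and fix $d>0$ with $K_{5d}\subset\mathcal K$. We set $u_{\max}=1+\max_{\T\times K_{5d}}|\up|$ and
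\[
D(k)=-\lambda_2(k)\avg{(\partial_\xi\up)^2}\neq0 .
\]

A \emph{weight} is an even function $m:\R\to(0,1]$ that is nonincreasing on $[0,\infty)$, tends to zero at infinity, and satisfies $m(y)\leq(1+|x-y|)^{N_0}m(x)$ for some $N_0$ and all $x,y$.

\begin{Hypothesis}[Decay of impurity]\label{h:3}
The functions $\partial_u^ig$, $0\leq i\leq3$, are continuous, and there is a weight $m$ with $|\partial_u^ig(x,u)|\leq m(x)$ for $|u|\leq u_{\max}$.
\end{Hypothesis}

The function $\jx^{-\gamma_*}$ is a weight for every $\gamma_*>0$. More importantly, Hypothesis \ref{h:3} imposes no rate. Any nonzero function $m_0:\R\to[0,1]$ that tends to zero is dominated by the weight
\[
m(x)=\sup_y\ (1+|x-y|)^{-1}\sup_{|t|\geq|y|}m_0(t),
\]
which has $N_0=1$. Constant factors can be absorbed in $\eps$.

We write $U=(u,u',u'',u''')$, so that the stripes fill the cylinder
\[
P(\theta,k)=\big(\up,\,k\partial_\xi\up,\,k^2\partial_\xi^2\up,\,k^3\partial_\xi^3\up\big)(\theta;k).
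\]
Lemma \ref{l:geom} provides a canonical complement $E(\theta,k)$ to its tangent plane. For a small fixed $r>0$, we call a stationary solution of \eqref{e:sh} a \emph{deformed stripe} if, for all $x\in\R$,
\[
U(x)=P(\theta(x),k(x))+U^\perp(x),\qquad k(x)\in K_{4d},\quad U^\perp(x)\in E(\theta(x),k(x)),\quad |U^\perp(x)|<r.
\]
This defines the \emph{local wavenumber} $k(x)$ and a continuous \emph{local phase} $\theta(x)\in\R$. We regard the choice of lift of $\theta$ from $\T$ to $\R$ as part of the deformed stripe. When the limits exist, we write
\[
k_\pm=\lim_{x\to\pm\infty}k(x)=k_0\pm k_1,\qquad \varphi_\pm=\lim_{x\to\pm\infty}\big(k_\pm x-\theta(x)\big)=\varphi_0\pm\varphi_1 .
\]
Our $k_0$ is denoted by $k_*+k_0$ in \cite{JSW}. The size of the deformation is measured by
\begin{equation}\label{e:Delta}
\Delta_\eps(x)=\inf_{L\geq1}\Big(\frac1L+|\eps|\int_{|x|}^{|x|+L}m(y)\,\rmd y\Big)\leq2\sqrt{|\eps|m(x)},\qquad |\eps|\leq1.
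\end{equation}

\begin{Theorem}[Persistence without a decay rate]\label{t:1}
Assume Hypotheses \ref{h:1}--\ref{h:3}. There are $\eps_0,C>0$, which depend on the impurity only through $N_0$, such that the following holds for all $|\eps|\leq\eps_0$ and $k_0\in K$. There is a deformed stripe with $k_-=k_+=k_0$. Moreover, at least one of the following is true:
\begin{itemize}
\item[(a)] every pair $(k_-,k_+)$ in a neighborhood of $(k_0,k_0)$ is attained by a deformed stripe;
\item[(b)] every value of $\theta(0)$ is attained by a deformed stripe with $k_-=k_+=k_0$.
\end{itemize}
All of these deformed stripes can be chosen so that
\begin{equation}\label{e:strain}
|k(x)-k_\pm|+|\theta'(x)-k_\pm|+|U(x)-P(\theta(x),k_\pm)|\leq C\Delta_\eps(x),\qquad \pm x\geq0.
\end{equation}
\end{Theorem}

Thus each mean wavenumber $k_0$ carries a continuum of patterns, indexed by the jump $k_1$ or by the phase. The first assertion also produces patterns with $k_1=0$ without the nondegeneracy condition of \cite[Corollary 2.5]{JSW}.

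For the finer asymptotics we define
\[
\mathcal I_i=\int_\R\jx^im\,\rmd x,\qquad \varrho_i(\eps)=\int_\R\jx^im\,\min\{1,|\eps|\jx\}\,\rmd x .
\]
If $\mathcal I_i<\infty$ then $\varrho_i(\eps)\to0$ as $\eps\to0$, and always $\varrho_i(\eps)\leq|\eps|\mathcal I_{i+1}$. With $\up$ and its derivatives evaluated at $(k_0x-\varphi_0;k_0)$, we set
\[
M_k(\varphi_0,k_0)=-\frac{\int_\R g(x,\up)\,\partial_\xi\up\,\rmd x}{2D(k_0)},\qquad
M_\varphi(\varphi_0,k_0)=-\frac{\int_\R g(x,\up)\,(x\partial_\xi\up+\partial_k\up)\,\rmd x}{2D(k_0)} .
\]

\begin{Theorem}[Jumps in wavenumber and phase]\label{t:2}
Assume Hypotheses \ref{h:1}--\ref{h:3}, and let $|\eps|$ be sufficiently small, depending on $m$.
\begin{itemize}
\item[(i)] If $\mathcal I_0<\infty$, the limits $k_\pm$ exist for every deformed stripe. For each $(\varphi_0,k_0)\in\R\times K$ there is a deformed stripe with mean wavenumber $k_0$ and $\theta(0)=-\varphi_0$, and any such stripe satisfies
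\[
k_1=\eps M_k(\varphi_0,k_0)+\rmO(|\eps|\varrho_0(\eps)).
\]
It is unique if $\mathcal I_1<\infty$.
\item[(ii)] If $\mathcal I_1<\infty$, the limits $\varphi_\pm$ also exist for every deformed stripe, and
\begin{equation}\label{e:form}
u=\sum_\pm\chi_\pm\up(k_\pm x-\varphi_\pm;k_\pm)+w,\qquad \sum_{i=0}^4|w^{(i)}(x)|\leq C|\eps|\int_{|x|}^\infty\langle y\rangle m(y)\,\rmd y .
\end{equation}
Each pair $(\varphi_0,k_0)\in\R\times K$ of mean asymptotic phase and mean wavenumber is attained, and
\[
k_1=\eps M_k(\varphi_0,k_0)+\rmO(\eps^2),\qquad \varphi_1=\eps M_\varphi(\varphi_0,k_0)+\rmO(|\eps|\varrho_1(\eps)).
\]
\item[(iii)] If $\mathcal I_2<\infty$, the deformed stripe in (ii) is unique, $k_1$ and $\varphi_1$ are $C^1$ functions of $(\eps,\varphi_0,k_0)$, and both remainders are $\rmO(\eps^2)$.
\end{itemize}
\end{Theorem}

\begin{Remark}
The coefficient $M_k$ is the one in \cite{JSW}. Their formula for $M_\varphi$ has $x-\varphi_0/k_*$ in place of $x$, which amounts to measuring the phase jump at $x=\varphi_0/k_*$ instead of at the origin. For $m=\jx^{-\gamma_*}$, the bound \eqref{e:form} gives $\jx^\gamma w\in H^4$ for all $\gamma<\gamma_*-5/2$. The statement in \cite{JSW} has $\gamma=\gamma_*$. That cannot hold for $g=\jx^{-\gamma_*}$, since it would force $\jx^{\gamma_*}g\in L^2$; the argument given there is carried out with $\gamma<\gamma_*-3$.
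\end{Remark}

To state the converse results, we fix $k_*$ in the interior of $K$ and an integer $j_*\geq1$ with $\avg{\up(\xi;k_*)\cos j_*\xi}\neq0$.

\begin{Theorem}[Optimality]\label{t:3}
Assume Hypotheses \ref{h:1} and \ref{h:2}. The following statements hold for all sufficiently small $\eps\neq0$.
\begin{itemize}
\item[(i)] Let $m$ be a weight with $\mathcal I_0=\infty$, and let $g=m(x)\big(\chi_+\cos j_*k_*x+\chi_-\sin j_*k_*x\big)$. Then every deformed stripe satisfies $\sup_x|k(x)-k_*|\geq c\Delta_\eps(0)$. Moreover $\Delta_\eps(0)/|\eps|\to\infty$ as $\eps\to0$.
\item[(ii)] There is an impurity $g(x)$, depending on $\eps$, with $|g|\leq\jx^{-1}$, that has a deformed stripe for which neither limit $k_\pm$ exists.
\item[(iii)] Let $g=\jx^{-2}\cos\big(j_*k_*x+\log\log(3+x^2)\big)$. Then no deformed stripe with $k_+=k_*$ has an asymptotic phase $\varphi_+$.
\item[(iv)] Let $g=\jx^{-3}\cos j_*k_*x$. Then there is no family of deformed stripes, parameterized by $(\varphi_0,k_0)\in\R\times K$ as in Theorem \ref{t:2}(ii), for which $(k_1,\varphi_1)$ is continuous and $\varphi_1$ is differentiable in $k_0$.
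\end{itemize}
\end{Theorem}

For algebraic decay, the three theorems combine as follows.

\begin{Corollary}
Consider the class of impurities with weight $m=\jx^{-\gamma_*}$. Every wavenumber in $K$ persists for every $\gamma_*>0$. The optimal bound on the strain $\sup_x|k(x)-k_0|$ has order
\[
\Delta_\eps(0)\asymp|\eps|^{1/(2-\gamma_*)}\ \ (\gamma_*<1),\qquad |\eps|\log(1/|\eps|)\ \ (\gamma_*=1),\qquad |\eps|\ \ (\gamma_*>1).
\]
All deformed stripes have asymptotic wavenumbers if and only if $\gamma_*>1$, and asymptotic phases if and only if $\gamma_*>2$. The $C^1$ family of \cite[Theorem 1]{JSW} exists for all impurities in the class if and only if $\gamma_*>3$.
\end{Corollary}

\section{Reduction to the cylinder of stripes}\label{s:3}

We first describe the geometry at $\eps=0$. We then reduce the stationary equation to a planar system, and finally recast that system as a discrete variational problem.

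\subsection{Hamiltonian structure and normal hyperbolicity}

Let $G$ be a primitive of $g$ in $u$. In the variables $(q_1,q_2,p_1,p_2)=(u,u',-u'''-2u',u'')$, the stationary equation is Hamiltonian, with
\[
H=p_1q_2+\tfrac12p_2^2+q_2^2-\tfrac{1-\mu}2q_1^2-\tfrac14q_1^4+\eps G(x,q_1).
\]
Its flow therefore preserves the integrals of $\alpha=p_1\rmd q_1+p_2\rmd q_2$ over closed curves, and its linearized flow preserves $\omega=\rmd\alpha$. The impurity enters the equation for $U$ as $\eps g\,e_4$, where $e_4=(0,0,0,1)$, and $\omega(e_4,Y)=-Y_1$. The action of a stripe is
\[
J(k)=\frac1{2\pi}\oint_{P(\cdot,k)}\alpha=\avg{2k^3(\partial_\xi^2\up)^2-2k(\partial_\xi\up)^2}.
\]

\begin{Lemma}\label{l:geom}
We have $\omega(P_k,P_\theta)=J'(k)=D(k)$, and $P$ embeds $\T\times K_{5d}$. The $\omega$-orthogonal complement $E(\theta,k)$ of $\mathrm{span}\{P_\theta,P_k\}$ has a smooth basis $n_\pm(\theta,k)$, $\theta\in\R$, such that
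\[
\rme^{\pm\nu(k)x}n_\pm(\theta+kx,k)
\]
solve the linearization at the stripe $P(\theta+kx,k)$. Here $\nu>0$ is smooth, and $n_\pm(\theta+2\pi,k)=\varsigma n_\pm(\theta,k)$ with a fixed sign $\varsigma$.
\end{Lemma}

\begin{Proof}
Along the stripe, $P_\theta$ and $P_k+xP_\theta$ solve the linearized equation. Hence $\omega(P_k,P_\theta)$ is independent of $\theta$, and it equals $J'(k)$ by Stokes' theorem.

We identify $J'$ by the computation in \cite[\S4.1]{JSW}. With $s=k\partial_\xi$,
\[
L_\mathrm{B}(\sigma)=L_\mathrm{B}(0)-4\rmi\sigma(s+s^3)+\sigma^2(2+6s^2)+\rmO(\sigma^3).
\]
Differentiating the stripe equation in $k$ gives $L_\mathrm{B}(0)\partial_k\up=4(s+s^3)\partial_\xi\up$. The critical eigenfunction is therefore $\partial_\xi\up+\rmi\sigma\partial_k\up+\rmO(\sigma^2)$. Solvability at order $\sigma^2$ and integration by parts yield
\[
\lambda_2\avg{(\partial_\xi\up)^2}=\avg{\partial_\xi\up\,[4(s+s^3)\partial_k\up+(2+6s^2)\partial_\xi\up]}=-J'(k).
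\]
Thus $J'=D\neq0$ and $P$ is an immersion. It is injective because the minimal period of an orbit determines $k$.

The tangent plane is symplectic and invariant under the linearized flow. So $E$ is an invariant complement, and the monodromy has determinant one on $E$. An eigenvector with multiplier $\rme^{2\pi\rmi\sigma/k}$, $\sigma\in[0,k)$, gives an element of the kernel of $L_\mathrm{B}(\sigma)$. By Hypothesis \ref{h:2} it is a multiple of $P_\theta\notin E$. The multipliers on $E$ are thus real and simple, of the form $\rho^{\pm1}$ with $|\rho|>1$. Floquet theory gives $n_\pm$, with $\nu=\frac k{2\pi}\log|\rho|$ and $\varsigma=\mathrm{sign}\,\rho$.
\end{Proof}

\begin{Remark}\label{r:open}
The proof shows that Hypothesis \ref{h:2} is equivalent to $J'(k)\neq0$ together with hyperbolicity on $E$, which are open conditions. A single stripe that satisfies Hypothesis \ref{h:2} extends to a smooth family by the implicit function theorem \cite[Lemma 2.4]{JSW}.
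\end{Remark}

\subsection{The reduced equation}

Near the cylinder we use coordinates $U=P(z)+v_+n_+(z)+v_-n_-(z)$, where $z=(\theta,k)$ and $(\theta,k,v)$ is identified with $(\theta+2\pi,k,\varsigma v)$. By Lemma \ref{l:geom}, the stationary equation becomes
\begin{equation}\label{e:full}
z'=Az+F^\parallel(x,z,v,\eps),\qquad v'=\Lambda(k)v+F^\perp(x,z,v,\eps).
\end{equation}
Here $Az=(k,0)$, $\Lambda=\mathrm{diag}(\nu,-\nu)$, and
\[
F^\bullet=Q^\bullet(z,v)+\eps g(x,u)B^\bullet(z,v),\qquad Q^\bullet=\rmO(|v|^2),\qquad\bullet\in\{\parallel,\perp\},
\]
with smooth $Q^\bullet$ and $B^\bullet$. The vector $B^\parallel(z,0)$ consists of the coefficients of $P_\theta$ and $P_k$ in $e_4$. Pairing $e_4$ with $P_k$ and $P_\theta$ under $\omega$ gives
\[
B^\parallel(z,0)=D(k)^{-1}(\partial_k\up,-\partial_\xi\up).
\]

\begin{Proposition}[Reduction]\label{p:red}
For small $r$ and $|\eps|\leq\eps_0$, there are continuous functions $h(x,z,\eps)$ and $(a,b)(x,z,\eps)$ on $\R\times\R^2\times[-\eps_0,\eps_0]$ with the following properties. The functions $a,b$ are $2\pi$-periodic in $\theta$, and $h(x,\theta+2\pi,k,\eps)=\varsigma h(x,\theta,k,\eps)$. If $z=(\theta,k)$ solves
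\begin{equation}\label{e:red}
\theta'=k+\eps a(x,\theta,k,\eps),\qquad k'=\eps b(x,\theta,k,\eps),
\end{equation}
then $(z,h(x,z,\eps))$ solves \eqref{e:full} as long as $k\in K_{4d}$. The deformed stripes are precisely the solutions obtained in this way with $k(x)\in K_{4d}$ for all $x$. Moreover,
\begin{equation}\label{e:est}
\|h(x,\cdot,\eps)\|_{C^2}\leq C|\eps|m(x),\qquad \|(a,b)(x,\cdot,\cdot)\|_{C^{1,1}}\leq Cm(x),
\end{equation}
and for $k\in K_{4d}$,
\begin{equation}\label{e:lead}
(a,b)(x,\theta,k,0)=\frac{g(x,\up)}{D(k)}\,(\partial_k\up,-\partial_\xi\up),\qquad \up=\up(\theta;k).
\end{equation}
The constants depend on the impurity only through $N_0$.
\end{Proposition}

The proof is in the appendix. From now on we decrease $\eps_0$ when needed, without changing $h$, $a$, or $b$.

\subsection{Generating functions}

The planar system \eqref{e:red} inherits a variational structure from \eqref{e:sh}. We write $m_n=|\eps|m(n)$ for $n\in\Z$.

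\begin{Lemma}\label{l:gen}
There are a smooth function $W$ on $\R$ with $c\leq W''\leq C$, and functions $V_n(\theta,s)$ that are $2\pi$-periodic in $\theta$ with $\|V_n\|_{C^2}\leq Cm_n$, such that
\[
\ell_n(\theta,\tilde\theta)=W(\tilde\theta-\theta)+V_n(\theta,\tilde\theta-\theta)
\]
has the following property. Suppose that a sequence $(\theta_n)_{n\in\Z}$ has increments $s_n=\theta_{n+1}-\theta_n\in K_{2d}$ and satisfies
\begin{equation}\label{e:EL}
\partial_2\ell_{n-1}(\theta_{n-1},\theta_n)+\partial_1\ell_n(\theta_n,\theta_{n+1})=0
\end{equation}
for all $n$. Then there is a deformed stripe with $\theta(n)=\theta_n$ and $|k(x)-s_n|\leq Cm_n$ on $[n,n+1]$.
\end{Lemma}

\begin{Proof}
Replacing $\alpha$ by $-\alpha$ if necessary, we may assume $J'>0$. Let $\Psi_x:\T\times K_{4d}\to\R^4$ parameterize the graph $v=h(x,z,\eps)$. By \eqref{e:est}, $\Psi_x^*\omega=D_x\,\rmd k\wedge\rmd\theta$ with $\|D_x-J'\|_{C^1}\leq C|\eps|m(x)$. Fix $k^\circ\in K$ and define
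\[
I_x(\theta,k)=\frac1{2\pi}\oint_{k=k^\circ}\Psi_x^*\alpha+\int_{k^\circ}^kD_x(\theta,\kappa)\,\rmd\kappa .
\]
Then $\|I_x-J\|_{C^1}\leq C|\eps|m(x)$, and in particular $\partial_kI_x>0$. The form $\Psi_x^*\alpha-I_x\rmd\theta$ is closed and has zero integral over the circle $k=k^\circ$, so it is exact.

Let $(\theta,k)\mapsto(\tilde\theta,\tilde k)$ be the flow of \eqref{e:red} from $x=n$ to $x=n+1$, and put $s=\tilde\theta-\theta$. Both $s-k$ and $\tilde k-k$ are $\rmO(m_n)$ in $C^1$. We can therefore use $(\theta,s)\in\T\times K_{3d}$ as coordinates, and the corresponding orbit segments stay in $K_{4d}$. In these coordinates, $I=I_n(\theta,k)$ and $\tilde I=I_{n+1}(\tilde\theta,\tilde k)$ both equal $J(s)+\rmO(m_n)$ in $C^1$.

Since the flow preserves $\oint\alpha$, the form $\tilde I\rmd\tilde\theta-I\rmd\theta$ has zero integral over every closed curve. It is thus the differential of a function $\ell_n=W(s)+V_n(\theta,s)$ on $\T\times K_{3d}$, where
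\[
W'=J,\qquad \rmd V_n=(\tilde I-I)\,\rmd\theta+(\tilde I-J(s))\,\rmd s .
\]
Normalizing $V_n$ to vanish at one point gives $\|V_n\|_{C^2}\leq Cm_n$. We extend $W$ to $\R$ with $c\leq W''\leq C$. We multiply $V_n$ by a cut-off in $s$ that equals one near $K_{2d}$ and is supported in $K_{3d}$.

For $s\in K_{2d}$ we then have $I=-\partial_1\ell_n$ and $\tilde I=\partial_2\ell_n$. Each pair $(\theta_n,\theta_{n+1})$ determines an orbit segment of \eqref{e:red} on $[n,n+1]$. Equation \eqref{e:EL} says that consecutive segments have the same value of $I_n$ at $x=n$. They also have the same phase there, hence the same $k$, and so they join to a solution.
\end{Proof}

\section{Impurities}\label{s:4}

We prove the three theorems in turn.

\subsection{Arbitrary decay --- proof of Theorem \ref{t:1}}

We record three consequences of the definition of a weight. The function $\Delta_\eps$ is nonincreasing in $|x|$, we have $|\eps|m(x)\leq C\Delta_\eps(x)$, and $\Delta_\eps(x)\leq C\Delta_\eps(y)$ for $|x-y|\leq1$.

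\paragraph{Minimizers on finite intervals.} For $\kappa\in K_d$ let
\[
\ell_j^\kappa(\theta,\tilde\theta)=\ell_j(\theta,\tilde\theta)-W'(\kappa)(\tilde\theta-\theta).
\]
This function is coercive in $\tilde\theta-\theta$, and it is unchanged when both arguments are shifted by $2\pi$. For integers $0\leq n<N$ define
\begin{equation}\label{e:S}
S_{n,N}(\theta;\kappa)=\min\Big\{\sum_{j=n}^{N-1}\ell_j^\kappa(\theta_j,\theta_{j+1})\ :\ \theta_n=\theta\Big\}.
\end{equation}
The end point $\theta_N$ is free. The minimum is attained, is continuous in $(\theta,\kappa)$, and is $2\pi$-periodic in $\theta$. The following estimate, which is uniform in $N$, is the key step.

\begin{Lemma}\label{l:key}
The increments of every minimizer in \eqref{e:S} satisfy $|s_j-\kappa|\leq C\Delta_\eps(j)$ for $n\leq j<N$.
\end{Lemma}

\begin{Proof}
Every tail of a minimizer is a minimizer, so it suffices to treat $j=n$. Put $p_j=W'(s_j)-W'(\kappa)$, so that $|p_j|$ is comparable to $|s_j-\kappa|$. Varying $\theta_j$ for $n<j<N$, and then $\theta_N$, gives
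\[
p_j-p_{j-1}=\rmO(m_{j-1}),\qquad p_{N-1}=\rmO(m_{N-1}).
\]
Fix an integer $L\geq1$ and let $\Sigma=\sum_{j=n}^{n+L-1}m_j$. Then $|p_j-p_n|\leq C\Sigma$ for $n\leq j<\min\{N,n+L\}$. If $N\leq n+L$, the condition at the free end gives $|p_n|\leq C\Sigma$.

If $N>n+L$, we compare with the two sequences
\[
\theta_j\pm\frac{2\pi}L\min\{j-n,L\}.
\]
They have the same starting point, and by periodicity the terms with $j\geq n+L$ in \eqref{e:S} do not change. In each remaining term, $W(s)-W'(\kappa)s$ changes by $\pm2\pi p_j/L+\rmO(L^{-2})$, and $V_j$ changes by $\rmO(m_j)$. Minimality therefore gives
\[
0\leq\pm2\pi p_n+C\big(L^{-1}+\Sigma\big).
\]
In both cases $|p_n|\leq C(L^{-1}+\Sigma)$. Since $\Sigma\leq C|\eps|\int_n^{n+L}m$, the claim follows by taking the infimum over $L$. Restricting to integer $L$ in \eqref{e:Delta} costs at most a factor of two.
\end{Proof}

\paragraph{Passing to the half-line.} Moving only the first point of a minimizer shows that
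\begin{equation}\label{e:semi}
S_{n,N}(\theta+t;\kappa)\leq S_{n,N}(\theta;\kappa)+t\,\partial_1\ell_n^\kappa(\theta,\theta_{n+1})+Ct^2 .
\end{equation}
By Lemma \ref{l:key}, $|\partial_1\ell_n^\kappa|\leq|p_n|+Cm_n\leq C\Delta_\eps(n)$. Applying \eqref{e:semi} on a fine subdivision, we see that $S_{n,N}$ is Lipschitz in $\theta$ with constant $C\Delta_\eps(n)$. By periodicity its oscillation is also at most $C\Delta_\eps(n)$.

For $N'>N$, we may compute $S_{0,N'}$ by adding the terminal cost $S_{N,N'}(\theta_N;\kappa)$ to the sum that defines $S_{0,N}$. Hence
\[
\min S_{N,N'}\leq S_{0,N'}-S_{0,N}\leq\max S_{N,N'},
\]
and the oscillation of $S_{0,N'}-S_{0,N}$ in $\theta$ is at most $C\Delta_\eps(N)$. This tends to zero by \eqref{e:Delta}, because $m$ does. It follows that
\[
S_+(\theta;\kappa)=\lim_{N\to\infty}\big(S_{0,N}(\theta;\kappa)-S_{0,N}(0;\kappa)\big)
\]
exists uniformly in $(\theta,\kappa)$. The limit is continuous, and periodic in $\theta$.

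For given $\theta$ and $\kappa$, a diagonal subsequence of minimizers converges to a sequence $(\theta_j)_{j\geq0}$ with $\theta_0=\theta$. It satisfies \eqref{e:EL} for $j\geq1$, the bound of Lemma \ref{l:key}, and, by \eqref{e:semi},
\begin{equation}\label{e:S+}
S_+(\theta+t;\kappa)\leq S_+(\theta;\kappa)+t\big(\partial_1\ell_0(\theta,\theta_1)+W'(\kappa)\big)+Ct^2 .
\end{equation}
In the same way we minimize $\sum_{j=-N}^{-1}\ell_j^\kappa$ with $\theta_0=\theta$ fixed. This gives a continuous function $S_-$, periodic in $\theta$, and sequences $(\theta_j)_{j\leq0}$ that satisfy \eqref{e:EL} for $j\leq-1$, the bound $|s_j-\kappa|\leq C\Delta_\eps(j)$, and
\begin{equation}\label{e:S-}
S_-(\theta+t;\kappa)\leq S_-(\theta;\kappa)+t\big(\partial_2\ell_{-1}(\theta_{-1},\theta)-W'(\kappa)\big)+Ct^2 .
\end{equation}

\paragraph{Matching.} For $k_\pm\in K_d$ we define the pinning potential
\[
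\mathcal V(\theta;k_-,k_+)=S_-(\theta;k_-)+S_+(\theta;k_+)+\big(W'(k_-)-W'(k_+)\big)\theta .
\]
Let $\theta_0$ be a local minimum of $\mathcal V(\cdot;k_-,k_+)$. Take a backward sequence for $\kappa=k_-$ and a forward sequence for $\kappa=k_+$, both starting at $\theta_0$. Adding \eqref{e:S+} and \eqref{e:S-} gives
\[
0\leq t\big(\partial_2\ell_{-1}(\theta_{-1},\theta_0)+\partial_1\ell_0(\theta_0,\theta_1)\big)+Ct^2
\]
for small $t$ of either sign. So \eqref{e:EL} also holds at $n=0$. All increments lie in $K_{2d}$, since $\Delta_\eps\leq2\sqrt{|\eps|}$. Lemma \ref{l:gen} now yields a deformed stripe with $\theta(0)=\theta_0$ and $|k(x)-k_\pm|\leq C\Delta_\eps(x)$ for $\pm x\geq0$. The rest of \eqref{e:strain} follows from \eqref{e:red} and \eqref{e:est}.

The function $\mathcal V(\cdot;k_0,k_0)$ is continuous and periodic, so it has a minimum. This proves the first assertion. If the function is constant, every $\theta_0$ is a minimum and (b) holds. Otherwise let $\theta_*$ be a point where it is maximal. Its minimum over $[\theta_*,\theta_*+2\pi]$ is strictly smaller than both boundary values. By continuity this remains true for $(k_-,k_+)$ near $(k_0,k_0)$. Hence there is an interior minimum, and (a) holds. All constants depend on $m$ only through $N_0$, which completes the proof of Theorem \ref{t:1}.

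\subsection{Integrable impurities --- proof of Theorem \ref{t:2}}

We work with the globally defined system \eqref{e:red}. For two of its solutions, $\delta$ denotes the difference of corresponding quantities.

\begin{Lemma}\label{l:lip}
If $\mathcal I_1<\infty$ and $\eps$ is small, any two solutions satisfy
\[
|\delta k(x)-\delta k(0)|+\jx^{-1}|\delta\theta(x)-\delta\theta(0)-x\,\delta k(0)|\leq C|\eps|\big(|\delta\theta(0)|+|\delta k(0)|\big).
\]
If $\delta\theta$ and $\delta k$ tend to zero as $x\to+\infty$, the two solutions coincide.
\end{Lemma}

\begin{Proof}
Let $Y$ be the supremum of $|\delta k|+\jx^{-1}|\delta\theta|$ on $[-X,X]$. There $|\delta a|+|\delta b|\leq C\jx mY$. Integrating \eqref{e:red} bounds the left-hand side of the claim by $C|\eps|\mathcal I_1Y$. Consequently $Y\leq2(|\delta\theta(0)|+|\delta k(0)|)+C|\eps|Y$, and the estimate follows with a constant independent of $X$.

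For the second claim let $Z=\sup_{x\geq0}(|\delta\theta|+|\delta k|)$. We have $\delta k=-\eps\int_x^\infty\delta b$ and $\delta\theta=-\int_x^\infty(\delta k+\eps\,\delta a)$. Hence $Z\leq C|\eps|\mathcal I_1Z$, and $Z=0$.
\end{Proof}

\paragraph{Wavenumbers.} Let $\mathcal I_0<\infty$. Since $|k'|\leq C|\eps|m$, the limits $k_\pm$ exist. The convergence is uniform in the initial data, so $k_\pm$ depend continuously on $(\theta(0),k(0))$, and $|k(x)-k(0)|\leq C|\eps|$. Fix $\theta(0)=-\varphi_0$. The intermediate value theorem gives a value of $k(0)$ for which $(k_++k_-)/2=k_0$. The solution stays in $K_d$ and so gives a deformed stripe. If $\mathcal I_1<\infty$, Lemma \ref{l:lip} with $\delta\theta(0)=0$ gives $\delta k_0=(1+\rmO(\eps))\,\delta k(0)$, which proves uniqueness.

Any such solution satisfies
\begin{equation}\label{e:close}
|k(x)-k_0|\leq C|\eps|,\qquad |\theta(x)-(k_0x-\varphi_0)|\leq C|\eps|\jx .
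\end{equation}
Together with \eqref{e:est}, this implies
\begin{equation}\label{e:freeze}
\big|(a,b)(x,\theta(x),k(x),\eps)-(a,b)(x,k_0x-\varphi_0,k_0,0)\big|\leq Cm(x)\min\{1,|\eps|\jx\}.
\end{equation}
We insert \eqref{e:freeze} and \eqref{e:lead} in $2k_1=\eps\int_\R b\,\rmd x$ and obtain the expansion in (i).

\paragraph{Phases.} Let $\mathcal I_1<\infty$ and put $\psi=\theta-xk$. Then
\begin{equation}\label{e:psi}
\psi'=\eps(a-xb),\qquad k'=\eps b,
\end{equation}
where $a,b$ are evaluated at $(x,\psi+xk,k,\eps)$. Thus $\psi$ has limits at $\pm\infty$, which we call $-\varphi_\pm$. They depend continuously on the initial data, and $\varphi_\pm=-\theta(0)+\rmO(\eps)$. For $\pm x\geq0$,
\[
|\theta-(k_\pm x-\varphi_\pm)|+|k-k_\pm|\leq|\psi+\varphi_\pm|+(1+|x|)|k-k_\pm|\leq C|\eps|\int_{|x|}^\infty\langle y\rangle m\,\rmd y .
\]
So $\varphi_\pm$ are the asymptotic phases. By \eqref{e:est}, $h$ obeys the same bound, and this gives \eqref{e:form} for $i\leq3$. The case $i=4$ follows from the differential equation.

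The map $\Xi:(-\theta(0),k(0))\mapsto(\varphi_0,k_0)$ is continuous on $\R^2$ and uniformly $\rmO(\eps)$-close to the identity. By Brouwer's theorem it is onto. Since $\theta(0)=-\varphi_0+\rmO(\eps)$, the estimates \eqref{e:close} and \eqref{e:freeze} remain valid with the present meaning of $\varphi_0$. The expansions in (ii) now follow from
\[
2k_1=\eps\int_\R b\,\rmd x,\qquad 2\varphi_1=-\eps\int_\R(a-xb)\,\rmd x .
\]

\paragraph{Smoothness.} Let $\mathcal I_2<\infty$. The derivatives of the right-hand side of \eqref{e:psi} in $(\psi,k)$ are bounded by $C|\eps|\jx^2m$, and its derivative in $\eps$ is bounded by $C\jx m$. These bounds are integrable. Solutions of the variational equations therefore converge at $\pm\infty$, uniformly in the initial data and in $\eps$. Hence $\varphi_\pm$ and $k_\pm$ are $C^1$ in $(\theta(0),k(0),\eps)$, and the Jacobian of $\Xi$ is $\mathrm{id}+\rmO(\eps)$. So $\Xi$ is a diffeomorphism of $\R^2$ whose inverse is jointly $C^1$ in its argument and in $\eps$. Finally $\varrho_1(\eps)\leq|\eps|\mathcal I_2$. This proves (iii) and completes the proof of Theorem \ref{t:2}.

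\subsection{Resonant impurities --- proof of Theorem \ref{t:3}}

In this section $\up$ and $D$ are evaluated at $k_*$, and
\[
\beta=j_*D^{-1}\avg{\up(\xi)\cos j_*\xi}\neq0 .
\]
Since $\up$ is even, we have for all constants $\vartheta,\theta_0$
\begin{equation}\label{e:mean}
-D^{-1}\avg{\cos(j_*\xi+\vartheta)\,\partial_\xi\up(\xi+\theta_0)}=\beta\sin(j_*\theta_0-\vartheta).
\end{equation}
We also use that the integral over any interval of a bounded monotone function times a periodic function of mean zero is $\rmO(1)$.

\paragraph{Proof of (i).} Define $L$ by $|\eps|L\int_0^Lm=1$. As $\eps\to0$ we have $L\to\infty$, and $|\eps|L\to0$ because $\mathcal I_0=\infty$. By monotonicity of the two terms in \eqref{e:Delta}, $1/L\leq\Delta_\eps(0)\leq2/L$. In particular $\Delta_\eps(0)/|\eps|\to\infty$.

Suppose that a deformed stripe has $\sup|k-k_*|\leq\eta/L$, and let $\theta_0=\theta(0)$. On $[-L,L]$ we then have $|\theta-k_*x-\theta_0|\leq\eta+C/L$, and so
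\[
b=-D^{-1}g(x)\,\partial_\xi\up(k_*x+\theta_0)+\rmO\big((\eta+1/L)m\big).
\]
We integrate $k'=\eps b$ and use \eqref{e:mean} with $\vartheta=0$ and $\vartheta=-\pi/2$. This gives
\begin{align*}
L\big(k(L)-k(0)\big)&=\mathrm{sign}(\eps)\,\beta\sin j_*\theta_0+\rmO(\eta+1/L+|\eps|L),\\
L\big(k(0)-k(-L)\big)&=\mathrm{sign}(\eps)\,\beta\cos j_*\theta_0+\rmO(\eta+1/L+|\eps|L).
\end{align*}
Both left-hand sides are at most $2\eta$ in modulus, while one of the leading terms has modulus at least $|\beta|/\sqrt2$. This is impossible for a small fixed $\eta$ and all small $\eps$.

\paragraph{Proof of (ii).} Let $u=\up(\Phi;\Phi')$, where $\Phi'(x)=k_*+d\sin(\eta\log\jx)$ and $0<\eta\leq1$. The derivatives of $\Phi$ of orders two to five are $\rmO(\eta\jx^{-1})$. Therefore both $U-P(\Phi,\Phi')$ and the residual
\[
R=-(1+\partial_x^2)^2u+\mu u-u^3
\]
are $\rmO(\eta\jx^{-1})$. Choose $\eta=c|\eps|$ with $c$ small, and set $g=-R/\eps$. Then $|g|\leq\jx^{-1}$, and $u$ is a deformed stripe with $k(x)-\Phi'(x)\to0$. Hence $k(x)$ converges at neither end.

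\paragraph{Proof of (iii).} Put $\vartheta(x)=\log\log(3+x^2)$. Suppose that $k(x)\to k_*$ and $\theta(x)-k_*x\to-\varphi_+$ as $x\to+\infty$. Then
\[
b=-D^{-1}g(x)\,\partial_\xi\up(k_*x-\varphi_+)+\big(\rmO(\eps)+\rmo(1)\big)x^{-2}.
\]
In $k(x)-k_*=-\eps\int_x^\infty b\,\rmd y$ we substitute $y=tx$. Note that $\vartheta(tx)-\vartheta(x)\to0$ locally uniformly in $t\geq1$. The Riemann-Lebesgue lemma and \eqref{e:mean} then give
\[
k(x)-k_*=\frac\eps x\Big(\beta\sin\big(\vartheta(x)+j_*\varphi_+\big)+\rmO(\eps)+\rmo(1)\Big).
\]
Integrating $\theta'=k+\eps a$ from $x$ to $2x$, we find
\[
\theta(2x)-\theta(x)-k_*x=\eps\log2\,\Big(\beta\sin\big(\vartheta(x)+j_*\varphi_+\big)+\rmO(\eps)+\rmo(1)\Big).
\]
The left-hand side tends to zero. For small $\eps\neq0$ the right-hand side does not, since $\vartheta$ is continuous and unbounded. This is a contradiction.

\paragraph{Proof of (iv).} Here $m=\jx^{-3}$, so $\mathcal I_1<\infty$. The reflection $U\mapsto(u,-u',u'',-u''')$ is an isometry that reverses $\omega$ and maps $P(\theta,k)$ to $P(-\theta,k)$. Since $g$ is even, $u(-x)$ is a deformed stripe whenever $u(x)$ is, with phase $-\theta(-x)$ and wavenumber $k(-x)$. By the uniqueness in Theorem \ref{t:2}(i), the deformed stripe with $\theta(0)=0$ and mean wavenumber $k_0$ is even. It therefore has $k_\pm=k_0$, $\varphi_0=0$, and
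\[
\varphi_1=\varphi_+=\eps\int_0^\infty(xb-a)\,\rmd x .
\]

We compare the even stripes for $k_0=k_*$ and $k_0=k_*+\kappa$, with $\kappa>0$ small. Lemma \ref{l:lip} gives $\delta k=\rmO(\kappa)$ and $\delta\theta=\kappa x+\rmO(\eps\kappa\jx)$. Hence
\[
\int_0^\infty|\delta a|\,\rmd x\leq C\kappa,\qquad \int_{1/\kappa}^\infty x|\delta b|\,\rmd x\leq C\int_{1/\kappa}^\infty xm\,\rmd x\leq C\kappa .
\]
On $[0,1/\kappa]$ we use the $C^{1,1}$ bound in \eqref{e:est} to write
\[
\delta b=\partial_\theta b\;\delta\theta+\rmO\big(m(\kappa+\kappa^2\jx^2)\big),
\]
with $\partial_\theta b$ evaluated along the stripe for $k_0=k_*$. The remainder contributes $\rmO(\kappa)$ to $\int_0^{1/\kappa}x\,\delta b\,\rmd x$. Along that stripe, $\theta=k_*x+\rmO(\eps)$ and $k=k_*+\rmO(\eps)$ uniformly in $x$, so
\[
\partial_\theta b=m(x)\big(-D^{-1}\cos(j_*k_*x)\,\partial_\xi^2\up(k_*x)+\rmO(\eps)\big).
\]
The periodic term has mean $j_*\beta$. Altogether,
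\begin{equation}\label{e:log}
\delta\varphi_1=\eps\kappa\Big(\big(j_*\beta+\rmO(\eps)\big)\log\frac1\kappa+\rmO(1)\Big).
\end{equation}
For small $\eps\neq0$, the quotient $\delta\varphi_1/\kappa$ is unbounded as $\kappa\to0$.

Now take any family with continuous $(k_1,\varphi_1)$. The map $(\varphi_0,k_0)\mapsto(\varphi_+,k_+)$ on $\R\times K$ is continuous and $\rmO(\eps)$-close to the identity. By Brouwer's theorem, its image contains all pairs with $k_+$ near $k_*$. By Lemma \ref{l:lip}, such a pair determines the deformed stripe. The family thus contains the even stripes, necessarily at the parameters $(0,k_*+\kappa)$. By \eqref{e:log}, $\varphi_1$ is not differentiable in $k_0$ at $(0,k_*)$. This completes the proof of Theorem \ref{t:3}.

\section{Discussion}\label{s:5}

Localization of an impurity plays two different roles. The existence of patterns with a given far-field wavenumber requires only that the impurity vanish at infinity. Moments of the impurity are needed for the finer description: one for the linear law of wavenumber jumps, a second for the phases, and a third for their differentiability. In each case the obstruction is a resonance between the tail of the impurity and the stripes.

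Theorem \ref{t:1} leaves one question open. When $m$ is not integrable and alternative (a) holds, we prescribe the two asymptotic wavenumbers but not the phase $\theta(0)$. We do not know whether every pair $(\theta(0),k_0)$ is still attained. The shooting argument for Theorem \ref{t:2}(i) does not apply, since by Theorem \ref{t:3}(ii) the limits $k_\pm$ need not exist.

We have not studied temporal stability. The patterns of Theorem \ref{t:1} come from local minima of the pinning potential, and we expect them to be stable when the stripes are. Our reduction is also specific to one unbounded direction. For slowly decaying impurities in the higher-dimensional setting of \cite{SW}, one would need a different way to compare patterns with different numbers of stripes.

\section{Appendix}

\subsection{Proof of Proposition \ref{p:red}}

We use the Lyapunov-Perron method in the form of \cite{He}, keeping track of the weight. Multiply $F^\parallel$ and $F^\perp$ by a cut-off in $k$ that equals one on $K_{4d}$ and is supported in $K_{5d}$. Extend $\nu$ from $K_{4d}$ to a smooth function on $\R$ that is constant for large $|k|$ and satisfies $\nu\geq\nu_0>0$. Write $\eps=\eps_0\tau$ and $\zeta=(z,\tau)\in\R^2\times[-1,1]$.

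\paragraph{The fixed point problem.} Let $M\geq1$, to be chosen below. Let $\mathcal X$ be the set of continuous functions $h(x,\zeta)\in\R^2$ with
\[
h(x,\theta+2\pi,k,\tau)=\varsigma h(x,\theta,k,\tau),\qquad h|_{\tau=0}=0,\qquad \|h(x,\cdot)\|_{C^{2,1}}\leq M\eps_0m(x).
\]
By the Arzel\`a-Ascoli theorem, $\mathcal X$ is complete in the supremum norm. For $h\in\mathcal X$, let $F_h^\bullet(x,\zeta)$ denote $F^\bullet$ evaluated at $v=h$. We assume that $\eps_0$ is small and $M^2\eps_0\leq1$. Since $Q^\bullet$ is quadratic in $v$, Hypothesis \ref{h:3} gives
\begin{equation}\label{e:Fh}
\|F^\bullet_h(x,\cdot)\|_{C^{2,1}}\leq C\eps_0m(x),\qquad |F^\bullet_h-F^\bullet_{\tilde h}|\leq C\sqrt{\eps_0}\,\|h-\tilde h\|_\infty ,
\end{equation}
with $C$ independent of $M$.

Let $z^h(y)=(\theta^h,k^h)(y)$ solve $z'=Az+F_h^\parallel$ with $z^h(x)=z$, and put $\eta=\nu_0/6$. Since $A$ is nilpotent, there is a norm on $\R^2$ in which $\|A\|\leq\eta/2$. For small $\eps_0$, the vector field then has Lipschitz constant at most $\eta$. By Gronwall's inequality, the first derivatives of $z^h(y)$ in $\zeta$, its second derivatives, and their Lipschitz constant are bounded by $C\rme^{i\eta|x-y|}$ with $i=1,2,3$, respectively. Similarly,
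\[
|z^h(y)-z^{\tilde h}(y)|\leq C\sqrt{\eps_0}\,\rme^{\eta|x-y|}\|h-\tilde h\|_\infty .
\]
Define
\[
(\mathcal Th)_\pm(x,\zeta)=\int_{\pm\infty}^x\exp\Big(\pm\int_y^x\nu(k^h(t))\,\rmd t\Big)F^\perp_{h,\pm}\big(y,z^h(y),\tau\big)\,\rmd y .
\]
The exponential is at most $\rme^{-\nu_0|x-y|}$. By the chain rule, the integrand has $C^{2,1}$ norm in $\zeta$ at most
\[
C\eps_0m(y)\,\rme^{-(\nu_0-3\eta)|x-y|}\leq C\eps_0m(x)(1+|x-y|)^{N_0}\rme^{-\nu_0|x-y|/2}.
\]
Hence $\|\mathcal Th(x,\cdot)\|_{C^{2,1}}\leq C_1\eps_0m(x)$, with $C_1\geq1$ independent of $M$, and we choose $M=C_1$. The symmetry in $\theta$ and the vanishing at $\tau=0$ are preserved, so $\mathcal T$ maps $\mathcal X$ into itself. The difference estimates above give
\[
\|\mathcal Th-\mathcal T\tilde h\|_\infty\leq C\sqrt{\eps_0}\,\|h-\tilde h\|_\infty .
\]
For small $\eps_0$ there is therefore a unique fixed point $h$. By the variation of constants formula, its graph is invariant for the modified system \eqref{e:full}.

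\paragraph{Estimates.} We now fix $\eps_0$ and define $(a,b)$ by $\eps(a,b)=F_h^\parallel$. Both $h$ and $F_h^\parallel$ vanish at $\tau=0$. The second derivatives of $h$ in $z$ are Lipschitz in $\tau$, which gives the first bound in \eqref{e:est}. The second bound follows from \eqref{e:Fh} and
\[
(a,b)=\eps_0^{-1}\int_0^1(\partial_\tau F_h^\parallel)(x,z,t\tau)\,\rmd t .
\]
The quadratic term $Q^\parallel$ does not contribute to $\partial_\tau F_h^\parallel$ at $\tau=0$. So $(a,b)=g\,B^\parallel(z,0)$ there, which is \eqref{e:lead}.

\paragraph{Every deformed stripe lies on the graph.} The derivative $\partial_zh$ is jointly continuous, by continuity of $h$ and the uniform $C^{2,1}$ bound. Invariance then implies that $h$ is $C^1$ in $x$ and satisfies
\[
\partial_xh+\partial_zh\,(Az+F_h^\parallel)=\Lambda(k)h+F_h^\perp .
\]
Let $(z,v)$ be a deformed stripe and put $\tilde v=v-h(x,z,\eps)$. Subtracting this identity from \eqref{e:full}, we obtain
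\[
\tilde v'=\Lambda(k)\tilde v+\rmO\big((r+|\eps|)|\tilde v|\big).
\]
Since $\tilde v$ is bounded on $\R$ and $\nu\geq\nu_0$, variation of constants gives $\|\tilde v\|_\infty\leq C(r+|\eps|)\|\tilde v\|_\infty$. Thus $\tilde v=0$ when $r$ and $\eps$ are small. Conversely, once $r$ is fixed, the graph satisfies $|U^\perp|<r$ for small $\eps$. This completes the proof.

\end{document}
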